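# Delorme's intertwining conditions reduce to rank one and to first derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let G be a connected semisimple Lie group with finite centre. We prove that the intertwining conditions in the Paley–Wiener theorem for G are equivalent to those for the rank one subgroups attached to the simple restricted roots. Derivatives of order greater than one are never needed, and first derivatives are needed exactly when the restricted root system is not reduced. We also solve the conditions for so(n,1) and su(n,1). This gives a closed-form Paley–Wiener theorem, for all K-types, whenever 𝔤 has no simple factor sp(p,q) with p ≠ q or f₄₍₋₂₀₎.

## 1. Introduction

Let $G=KAN$ be connected, semisimple and noncompact, with finite centre. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$, let $M=Z_K(A)$, and let $\Sigma$ be the restricted root system, with Weyl group $W$. Fix finite-dimensional unitary representations $\gamma,\tau$ of $K$ and put $V=\operatorname{Hom}(E_\gamma,E_\tau)$.

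Delorme's theorem [D2], in the form given in [OP2], describes the Fourier transforms of compactly supported $(\gamma,\tau)$-spherical functions and distributions. They are the entire functions $\varphi:\mathfrak a^*_{\mathbb C}\to V^M$ that satisfy the usual growth estimate and the *intertwining conditions* [OP1, (D.3)].

There is one condition for every closed invariant subspace of every finite sum $\bigoplus_i H^{\sigma_i,\lambda_i}_{\infty,(m_i)}$. Here $H^{\sigma,\lambda}_{\infty,(m)}$ is the representation on $m$-jets at $\lambda$ of holomorphic families of principal series vectors. We call $\max m_i$ the *order* of the condition. We call $\varphi$ *compatible* if it satisfies all the conditions.

### Previous results

- Campoli [C] in rank one, and Arthur [A] and Delorme [D2] in general, use implicit conditions of unrestricted order. Van den Ban and Souaifi [BS] compared these and reformulated them in terms of the Hecke algebra. It is remarked in [BHMM] that a complete list of the relations requires knowledge of all subquotients of the principal series.
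- Explicit conditions are known for trivial $\tau$ (Helgason [H]), for complex groups (Zhelobenko [Z]), and for groups with one conjugacy class of Cartan subgroups (Delorme [D1]).
- Olbrich and Palmirotta [OP1] proved a sufficiency criterion in rank one. It involves derivatives up to an order determined by the zeros of the Knapp–Stein operators. They made the conditions explicit for $SL(2,\mathbb R)^d$ and $SL(2,\mathbb C)$, and announced that the same can be done for $SO(n,1)$.
- Related reductions to rank one for enveloping algebras are due to Oda [O], with one trivial $K$-type, and to Khoroshkin, Nazarov and Vinberg [KNV], for complex groups.

### New results

For a simple root $\alpha\in\Sigma$, let $G_\alpha$ be the connected simple subgroup of real rank one generated by the root spaces of $\pm\alpha$. Put $K_\alpha=K\cap G_\alpha$. Let $H_\alpha\in\mathfrak a$ be orthogonal to $\ker\alpha$, with $\alpha(H_\alpha)=1$. For $\nu\in\alpha^\perp\subset\mathfrak a^*_{\mathbb C}$ put
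$$\varphi_{\alpha,\nu}(z)=\varphi(\nu+z\alpha).$$

**Theorem A.** An entire function $\varphi:\mathfrak a^*_{\mathbb C}\to V^M$ is compatible if and only if $\varphi_{\alpha,\nu}$ is compatible for $(G_\alpha,\gamma|_{K_\alpha},\tau|_{K_\alpha})$, for every simple $\alpha$ and every $\nu\in\alpha^\perp$.

**Theorem B.** For all $G,\gamma,\tau$, the conditions of order at most $1$ imply all the others. The conditions of order $0$ imply all the others, for all $\gamma,\tau$, if and only if $\Sigma$ is reduced.

The third theorem treats two families of rank one, both with $n\ge2$:

- **Case R:** $\mathfrak g=\mathfrak{so}(n,1)$, with $k=\lfloor n/2\rfloor$ and $l=\lfloor (n-1)/2\rfloor$.
- **Case C:** $\mathfrak g=\mathfrak{su}(n,1)$, with $k=n$ and $l=n-1$.

In rank one we write $H=H_\alpha$ and identify $\lambda$ with $\lambda(H)$. We use the standard coordinates, in which the nonzero weights of $\mathfrak p_{\mathbb C}$ are $\pm e_1,\dots,\pm e_k$. In Case C, weights are written with $n+1$ coordinates of sum zero, and we keep the first $n$ for $K$ and the first $n-1$ for $M$.

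Label irreducible representations of $K$ and $M$ by their highest weight plus the half-sum of positive roots. By the classical branching law, the $K$-type $\eta=(\eta_1,\dots,\eta_k)$ contains the $M$-type $s=(s_1,\dots,s_l)$ exactly when all $\eta_i-s_j\in\frac12+\mathbb Z$ and
$$\eta_1>s_1>\eta_2>s_2>\cdots.\tag{1}$$
In Case R the last term of this chain is replaced by its absolute value. The multiplicity is one. For $\mathfrak{so}(2,1)$, $M$ is the centre, and two $K$-types agree on $M$ exactly when they differ by an integer.

Put $\langle s\rangle=\sum_j s_j$. The principal series with parameters $(s,\lambda)$ has infinitesimal character
$$x(s,\lambda)=(\lambda,s)\quad\text{(Case R)},\qquad x(s,\lambda)=\Big(\tfrac{\lambda-\langle s\rangle}2,\ s,\ \tfrac{-\lambda-\langle s\rangle}2\Big)\quad\text{(Case C)},$$
modulo the complex Weyl group $W_{\mathbb C}$.

Let $\gamma,\tau$ be irreducible, and let $S$ be the set of their common $M$-types. We assume $S\neq\emptyset$, since otherwise $V^M=0$. By (1), $S=S_1\times\dots\times S_l$ with disjoint finite sets $S_j$. Let $\varepsilon_i$ be the sign of $\tau_i-\gamma_i$. Let $B_i$ be the set of elements of $\gamma_i+\frac12+\mathbb Z$ between $\gamma_i$ and $\tau_i$. Put
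$$q_s(\lambda)=\prod_{i=1}^k\prod_{b\in B_i}\big(\lambda-\varepsilon_i\beta_s(b)\big),\qquad \beta_s(b)=\begin{cases}b&\text{(Case R)},\\ 2b+\langle s\rangle&\text{(Case C)}.\end{cases}$$

**Theorem C.** Up to a scalar, there is exactly one nonzero $K$-equivariant homogeneous polynomial $\Pi:\mathfrak p\to V$ of degree $\sum_i|\tau_i-\gamma_i|$. All components $\Pi_s$ $(s\in S)$ of $\Pi(H)\in V^M$ are nonzero. The compatible functions are exactly
$$\varphi=\sum_{s\in S}h_s\,q_s\,\Pi_s,$$
where the $h_s$ are entire functions satisfying the following conditions.

(i) $h_s(\lambda)=h_{s'}(\lambda')$ whenever $x(s,\lambda)$ and $x(s',\lambda')$ are $W_{\mathbb C}$-conjugate.

(ii) (Case C only.) Let $x_0,\dots,x_n$ be distinct numbers with sum zero. Call $\{a,b\}$ an edge if the numbers other than $x_a,x_b$ are the entries of some $s\in S$, and then put $\partial_{ab}=h_s'(x_a-x_b)$. The sum of the $\partial_{ab}$ around every oriented cycle of edges is zero.

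The only cycles that occur are triangles and quadrilaterals.

Each $G_\alpha$ falls under Case R or Case C unless $\mathfrak g$ has a factor $\mathfrak{sp}(p,q)$ with $p\ne q$, or $\mathfrak f_{4(-20)}$. For all other groups, Theorems A and C give the conditions in closed form, with no use of composition series. For these two exceptions, Theorems A and B hold and §7 gives a free basis of the rank one solutions, but I do not obtain a closed list of relations.

**Example: split groups, such as $SL(n,\mathbb R)$.** Choose a generator of the Lie algebra of $K_\alpha$ whose nonzero eigenvalues on that of $G_\alpha$ are $\pm i$. Let $\varphi^\alpha_{ab}$ be the block of $\varphi$ from its $ia$-eigenspace in $E_\gamma$ to its $ib$-eigenspace in $E_\tau$. This block vanishes unless $b-a\in\mathbb Z$. Then $\varphi$ is compatible if and only if, for all simple $\alpha$ and all such $a,b$,
$$\varphi^\alpha_{ab}(\lambda)=h^\alpha_{ab}(\lambda)\prod_{j=0}^{|b-a|-1}\Big(\lambda(H_\alpha)-a\operatorname{sgn}(b-a)-j-\tfrac12\Big),$$
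with $h^\alpha_{ab}$ entire and invariant under the reflection in $\alpha$.

**Example: $SU(2,1)$.** Let $\gamma=\tau$ be the representation on $\mathfrak{su}(2)_{\mathbb C}\subset\mathfrak k_{\mathbb C}$. The conditions say that $h_{-1},h_0,h_1$ are even and that
$$h_0(2)=h_1(1)=h_{-1}(1),\qquad h_0'(2)=h_1'(1)+h_{-1}'(1).$$

We work in "Level 3" of [OP1]. A continuous operator preserves a closed invariant subspace exactly when all its $K\times K$-isotypic components do. These components are given by functions $\varphi$ as above. So the theorems also describe the Paley–Wiener spaces for $C_c^\infty(G)$ and for sections of homogeneous bundles (Levels 1 and 2).

## 2. The conditions as statements about jets

Sections of the bundle attached to $\gamma$ are functions on $G$ with $f(gk)=\gamma(k)^{-1}f(g)$. Put $\mathbf e^\gamma_\lambda(nak)=a^{\rho-\lambda}\gamma(k)^{-1}$. An invariant differential operator $D$ from $\gamma$ to $\tau$ has a *symbol* $\hat D$, defined by
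$$D\mathbf e^\gamma_\lambda=\mathbf e^\tau_\lambda\hat D(\lambda),\qquad \hat D\in\mathcal B:=\operatorname{Pol}(\mathfrak a^*_{\mathbb C},V^M).$$
Let $\mathcal A=\mathcal A(\gamma,\tau)\subset\mathcal B$ be the space of symbols. We identify $\mathfrak p$ and $\mathfrak a$ with their duals, and use three standard facts.

**(S1)** Symbols multiply under composition and are compatible. The Fourier transform $\mathcal F$ of sections is $G$-equivariant and satisfies $\mathcal F(Df)=\hat D\,\mathcal Ff$. At the origin $o=eK$ we have $\mathcal F(\delta_o\otimes v)(\lambda,k)=\gamma(k)^{-1}v$. See [OP2].

**(S2)** The principal symbols of invariant operators of order $d$ are exactly the homogeneous elements of degree $d$ in $\operatorname{Pol}(\mathfrak p,V)^K$. Restriction of these to $\mathfrak a$ is injective, since $K\mathfrak a=\mathfrak p$. The leading term of $\hat D$ is $(-1)^d$ times the restricted principal symbol.

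**(S3)** The centre $Z\cong\operatorname{Pol}(\mathfrak h^*_{\mathbb C})^{W_{\mathbb C}}$ of $U(\mathfrak g)$ acts by invariant operators. Here $\mathfrak h\supset\mathfrak a$ is a Cartan subalgebra. On the $\sigma$-isotypic part, the symbol of $z\in Z$ is the scalar $z(\Lambda_\sigma+\lambda)$, where $\Lambda_\sigma$ is the infinitesimal character of $\sigma\in\widehat M$.

Thus $\mathcal B$ is a finitely generated $Z$-module and $\mathcal A$ is a submodule.

For a subspace $\mathcal N\subset\mathcal B$, let $\mathcal N^{(m)}$ be the space of entire functions $\varphi$ such that, on each finite set, the $m$-jet of $\varphi$ equals that of some element of $\mathcal N$. Put $\mathcal N^{(\infty)}=\bigcap_m\mathcal N^{(m)}$. The next lemma is the Hecke algebra reformulation of [BS], with the order recorded.

**Lemma 1.** The function $\varphi$ satisfies the conditions of order at most $m$ if and only if $\varphi\in\mathcal A^{(m)}$.

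*Proof.* Each such condition depends only on the $m$-jet on a finite set, and symbols satisfy it. This proves "if".

Conversely, let $F$ be a finite set. Let $\mathcal E=U(\mathfrak g)\otimes_{U(\mathfrak k)}E_\tau$ be the space of distribution sections supported at $o$. Taking jets of $\mathcal F$ gives a $(\mathfrak g,K)$-map
$$j:\mathcal E\to\bigoplus_{\lambda\in F}H^{\tau|_M,\lambda}_{\infty,(m)}.$$
By admissibility, the closure of $j(\mathcal E)$ is $G$-invariant and has $K$-finite part $j(\mathcal E)$. It contains the jets of the functions $\tau(k)^{-1}v$, $v\in E_\tau$.

The condition (D.3) for this subspace says that it also contains the jets of $\varphi(\lambda)\gamma(k)^{-1}v$, $v\in E_\gamma$. The resulting $K$-map $E_\gamma\to j(\mathcal E)$ lifts to $\mathcal E$. Every $K$-map $E_\gamma\to\mathcal E$ has the form $v\mapsto D(\delta_o\otimes v)$ with $D$ invariant. By (S1), $\varphi$ and $\hat D$ have the same $m$-jet on $F$. ∎

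**Lemma 2.** Let $\mathcal N$ be the intersection of finitely many $Z$-submodules $\mathcal N_i\subset\mathcal B$. Then $\mathcal N^{(\infty)}=\bigcap_i\mathcal N_i^{(\infty)}$ and $\mathcal N^{(\infty)}\cap\mathcal B=\mathcal N$.

*Proof.* Let $\mathcal B_{F,m}$ consist of the polynomials with zero $m$-jet on $F$. It is a $Z$-submodule of finite codimension, so it contains $I\mathcal B$ for an ideal $I\subset Z$ of finite codimension. Conversely, each such $I\mathcal B$ is a $\operatorname{Pol}(\mathfrak a^*_{\mathbb C})$-submodule of finite codimension, so it contains some $\mathcal B_{F',m'}$.

Given $F$ and $m$, choose $I$ as above. The Artin–Rees lemma for $\mathcal B/\mathcal N\subset\bigoplus_i\mathcal B/\mathcal N_i$ gives an integer $r$ with
$$\bigcap_i(\mathcal N_i+I^r\mathcal B)\subset\mathcal N+I\mathcal B.$$
Choose $F'\supset F$ and $m'\ge m$ with $\mathcal B_{F',m'}\subset I^r\mathcal B$. Let $\varphi\in\bigcap_i\mathcal N_i^{(\infty)}$. A polynomial with the same $m'$-jet on $F'$ lies in the left side, hence in $\mathcal N+\mathcal B_{F,m}$. This proves the first assertion.

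The second follows from Krull's intersection theorem, which gives $\bigcap_I(\mathcal N+I\mathcal B)=\mathcal N$. ∎

## 3. Proof of Theorem A

We compare leading terms, as [KNV] do for complex groups. Put $\mathfrak p_\alpha=\mathfrak p\cap\operatorname{Lie}G_\alpha$ and $\mathfrak s_\alpha=\ker\alpha\oplus\mathfrak p_\alpha$.

**Lemma 3.** Suppose that $f\in\operatorname{Pol}(\mathfrak a,V^M)$ extends to a $K_\alpha$-equivariant polynomial $\mathfrak s_\alpha\to V$ for each simple $\alpha$. Then $f$ extends to an element of $\operatorname{Pol}(\mathfrak p,V)^K$.

*Proof.* By Kostant–Rallis [KR], $\operatorname{Pol}(\mathfrak p,V)^K$ is free over $\operatorname{Pol}(\mathfrak p)^K\cong\operatorname{Pol}(\mathfrak a)^W$. It has a basis of homogeneous harmonic maps $f_j$. Their values at any regular point of $\mathfrak a_{\mathbb C}$ form a basis of $V^M$.

Hence $f=\sum r_jf_j|_{\mathfrak a}$, where the $r_j$ are rational with poles only on root hyperplanes. Each $K_\alpha$ contains a representative of the reflection in $\alpha$. So $f$ is $W$-equivariant and the $r_j$ are $W$-invariant. It therefore suffices to show that the $r_j$ have no pole along $\ker\alpha$ for simple $\alpha$.

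Choose a real point $H_0\in\ker\alpha$ on no other root hyperplane. Its stabilizer in $K$ is $MK_\alpha$, and the normal space to its orbit is $\mathfrak s_\alpha$. The extension of $f$ to $\mathfrak s_\alpha=K_\alpha\mathfrak a$ is $MK_\alpha$-equivariant, because $M$ normalizes $K_\alpha$ and fixes the values of $f$. By the tubular neighbourhood theorem it extends to a smooth $K$-equivariant function near $KH_0$.

Approximate this function by polynomials in the $C^m$ norm near $KH_0$, and average over $K$. This shows that the $m$-jet of $f$ at $H_0$ is a limit of jets of elements of $\operatorname{Pol}(\mathfrak p,V)^K|_{\mathfrak a}$. Those jets form a finite-dimensional vector space, so the limit is one of them.

Let $(\mathcal O,\mathfrak o)$ be the local ring of rational functions regular at $H_0$. We have shown that $f\in\sum\mathcal Of_j+\mathfrak o^{m+1}V^M$ for all $m$. Krull's theorem gives $f\in\sum\mathcal Of_j$. So the $r_j$ are regular at $H_0$. ∎

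Let $\mathcal A_\alpha$ be the space of symbols for $G_\alpha$. It is stable under the action of $M$ on $V$. Put
$$\mathcal B_\alpha=\{\varphi\in\mathcal B:\varphi_{\alpha,\nu}\in\mathcal A_\alpha\text{ for all }\nu\}=(\operatorname{Pol}(\alpha^\perp)\otimes\mathcal A_\alpha)^M.$$

**Proposition 4.** $\mathcal A=\bigcap_\alpha\mathcal B_\alpha$, where $\alpha$ runs over the simple roots.

*Proof.* Let $N'$ be the unipotent radical of the standard parabolic subgroup attached to $\alpha$, and put $A'=\exp\ker\alpha$. Then $G/K\cong N'\times A'\times G_\alpha/K_\alpha$. Restriction to $G_\alpha$ identifies the sections satisfying
$$f(nag)=a^{\rho-\nu}f(g)\qquad(n\in N',\ a\in A')$$
with the sections over $G_\alpha/K_\alpha$. An invariant operator $D$ preserves this transformation law, so it induces a $G_\alpha$-invariant differential operator. Since $\alpha$ is simple, $\rho$ restricts to the half-sum of positive roots of $G_\alpha$. The induced operator therefore has symbol $\hat D_{\alpha,\nu}$. Thus $\mathcal A\subset\mathcal B_\alpha$.

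Conversely, let $\varphi\in\bigcap_\alpha\mathcal B_\alpha$. For each $\alpha$, expand $\varphi$ in a basis of $\mathcal A_\alpha$ whose leading terms are linearly independent. By (S2) for $G_\alpha$, the leading term of $\varphi$ extends $K_\alpha$-equivariantly to $\mathfrak s_\alpha$. By Lemma 3 and (S2), it is the leading term of some $\hat D$. Subtract $\hat D$ and use induction on the degree. ∎

*Proof of Theorem A.* The inclusion $\mathcal A\subset\mathcal B_\alpha$ for the pair $(\tau,\tau)$ shows that $\mathcal B_\alpha$ is a $Z$-submodule. Lemma 2 then gives $\mathcal A^{(\infty)}=\bigcap_\alpha\mathcal B_\alpha^{(\infty)}$. By Lemma 1, it remains to prove that
$$\varphi\in\mathcal B_\alpha^{(\infty)}\iff\varphi_{\alpha,\nu}\in\mathcal A_\alpha^{(\infty)}\text{ for all }\nu.$$

The forward implication is clear. For the converse, fix $m$ and finite sets $F_1\subset\alpha^\perp$ and $F_2\subset\mathbb C$. Choose $a_i\in\mathcal A_\alpha$ whose $m$-jets on $F_2$ form a basis of the jets of $\mathcal A_\alpha$. On $F_2$, the $m$-jet of $\varphi_{\alpha,\nu}$ is that of $\sum c_i(\nu)a_i$, with unique entire functions $c_i$. Replace each $c_i$ by a polynomial with the same $m$-jet on $F_1$, and average over $M$. The result lies in $\mathcal B_\alpha$ and has the same $m$-jet as $\varphi$ on $F_1+F_2\alpha$. ∎

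Proposition 4 also shows that $\varphi\in\mathcal A^{(m)}$ implies $\varphi_{\alpha,\nu}\in\mathcal A_\alpha^{(m)}$. Consequently,
$$\mathcal A_\alpha^{(m)}=\mathcal A_\alpha^{(\infty)}\text{ for all simple }\alpha\quad\Longrightarrow\quad\mathcal A^{(m)}=\mathcal A^{(\infty)}.\tag{2}$$

## 4. First derivatives suffice

We prove $\mathcal A^{(1)}=\mathcal A^{(\infty)}$. By (2) we may assume that $G$ is simple of real rank one. Put $a_t=\exp tH$, and write $g\in\mathbf k(g)\mathbf a(g)N$ for the Iwasawa decomposition.

### Classical facts

Give $U=\operatorname{Hom}_M(E_\tau,E_\gamma)$ the Hilbert–Schmidt inner product. For $T\in U$, the Eisenstein integral is
$$E(\lambda,T,g)=\int_K\mathbf a(gk)^{\lambda-\rho}\gamma(\mathbf k(gk))\,T\,\tau(k)^{-1}dk=\int_K\mathbf e^\gamma_\lambda(kg^{-1})\,T\,\tau(k)\,dk.$$
For a meromorphic function $X$ with values in $\operatorname{End}U$, put $X^\dagger(\lambda)=X(-\bar\lambda)^*$. We use the following results of Harish-Chandra and Knapp–Stein; see [W, §9.1], [Kn, Ch. XIV] and [HC].

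**(E1)** Let $\delta(t)=(2\sinh t)^{m_\alpha}(2\sinh2t)^{m_{2\alpha}}$. After conjugation by $\delta^{1/2}$, the radial part of the Casimir operator is $\partial_t^2+\sum_{j\ge0}L_je^{-jt}$. The $L_j\in\operatorname{End}U$ are Hermitian, since the Casimir operator is symmetric. Define rational functions $\Gamma_k$ by $\Gamma_0=1$ and
$$(\lambda-k)^2\Gamma_k(\lambda)+\sum_{j=0}^kL_j\Gamma_{k-j}(\lambda)=\Gamma_k(\lambda)(\lambda^2+L_0).\tag{3}$$
The series $\Phi(\lambda,t)=\sum_k\Gamma_k(\lambda)e^{(\lambda-k)t}$ is meromorphic in $\lambda$. After clearing poles it converges absolutely, locally uniformly in $\lambda$, for $t\geq1$.

**(E2)** There are meromorphic functions $C,J$ with values in $\operatorname{End}U$ such that $E(\lambda,T,g)=E(-\lambda,J(\lambda)T,g)$ and
$$\delta(t)^{1/2}E(\lambda,T,a_t)=\Phi(\lambda,t)C(\lambda)T+\Phi(-\lambda,t)C(-\lambda)J(\lambda)T.$$

**(E3)** We have $C^\dagger C=\mu^{-1}$, where $\mu(\lambda)$ acts on the $\sigma$-isotypic part by the suitably normalized Plancherel density $\mu_\sigma(\lambda)$. Each $\mu_\sigma$ is a polynomial, or a polynomial times $\sin(c\lambda)/(\cos(c\lambda)-c')$ with constants $c,c'$. The last factor is a multiple of a logarithmic derivative, so $\mu$ has at most simple poles.

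### Two lemmas

**Lemma 5.** Each product $\Gamma_kC$ has at most simple poles.

*Proof.* Put
$$u_\lambda(g)=\mathbf a(g)^{\lambda-\rho}\gamma(\mathbf k(g)),\qquad v_\lambda(g)=\mathbf a(g)^{-\lambda-\rho}\tau(\mathbf k(g))^{-1}.$$
The usual change of variables from $K/M$ to $\bar N$ gives
$$E(\lambda,T,a_t)=e^{(\lambda-\rho)t}\int_{\bar N}u_\lambda(a_t\bar na_{-t})\,T\,v_\lambda(\bar n)\,d\bar n.$$
Choose a homogeneous norm on $\bar N$, smooth away from the identity, with $|a_t\bar na_{-t}|=e^{-t}|\bar n|$. Then $\mathbf a(\bar n)^\alpha\asymp(1+|\bar n|)^2$, and $\bar N$ has homogeneous dimension $2\rho$.

Let $u_{\lambda,j}$ be the term of weighted degree $j$ in the Taylor series of $u_\lambda|_{\bar N}$ at the identity. It is polynomial in $\lambda$ and $\bar n$. If $d=2(\operatorname{Re}\lambda-\rho)\ge k+1$, then
$$\Big|u_\lambda(\bar n)-\sum_{j\le k}u_{\lambda,j}(\bar n)\Big|\le \mathrm{const}\cdot|\bar n|^{k+1}(1+|\bar n|)^{d-k-1}.$$
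Since $(1+|\bar n|)^d|v_\lambda(\bar n)|\asymp(1+|\bar n|)^{-4\rho}$ is integrable, we obtain
$$e^{(\rho-\lambda)t}E(\lambda,T,a_t)=\sum_{j\le k}e^{-jt}I_j(\lambda)+O(e^{-(k+1)t}),\qquad I_j(\lambda)=\int_{\bar N}u_{\lambda,j}\,T\,v_\lambda\,d\bar n.$$
Compare this with (E2) for generic $\lambda$ with large real part. It follows that $\Gamma_k(\lambda)C(\lambda)T$ is a linear combination of $I_0,\dots,I_k$ with constant coefficients.

It remains to show that $\int p\,v_\lambda\,d\bar n$ continues with at most simple poles, for each homogeneous polynomial $p$ on $\bar N$. We use polar coordinates, as in Knapp–Stein's continuation of intertwining integrals. The integral over $|\bar n|\le1$ is entire. On the complement write $\bar n=a_{-t}\omega a_t$, with $|\omega|=1$ and $t\ge0$.

Let $w\in K$ represent the nontrivial Weyl element. The Bruhat decomposition gives $\omega=w\bar n'man$, with factors in $\bar N,M,A,N$ depending smoothly on $\omega$. Hence
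$$v_\lambda(a_{-t}\omega a_t)=e^{-2t(\lambda+\rho)}a^{-\lambda-\rho}\tau(m)^{-1}v_\lambda(wa_t\bar n'a_{-t}).$$
The last factor is smooth in $y=e^{-t}\in[0,1]$. The integral therefore has the form
$$\int_0^1y^{2\lambda-\deg p-1}\psi(\lambda,y)\,dy,$$
with $\psi$ smooth in $y$ and entire in $\lambda$. Taylor expansion in $y$ continues it with at most simple poles. ∎

**Lemma 6.** For $r\ge1$, $\ \sum_{j+k=r}\Gamma_j^\dagger(\lambda)\Gamma_k(\lambda+r)=0$.

*Proof.* Fix a generic $\lambda$. Consider upper triangular matrices indexed by $u,v\in\lambda+\mathbb Z$, with the following entries for $v-u\ge0$:
$$\mathbf\Gamma_{uv}=\Gamma_{v-u}(v),\qquad\mathbf\Gamma'_{uv}=\Gamma^\dagger_{v-u}(u),\qquad\mathbf L_{uv}=u^2\delta_{uv}+L_{v-u}.$$
Let $\mathbf D$ be the diagonal part of $\mathbf L$. Equation (3) says $\mathbf L\mathbf\Gamma=\mathbf\Gamma\mathbf D$. Applying $\dagger$ to (3) gives $\mathbf\Gamma'\mathbf L=\mathbf D\mathbf\Gamma'$.

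Thus $\mathbf\Gamma'\mathbf\Gamma$ commutes with $\mathbf D$. The blocks $u^2+L_0$ of $\mathbf D$ have disjoint spectra, so $\mathbf\Gamma'\mathbf\Gamma$ is diagonal. ∎

### Proof that $\mathcal A^{(1)}=\mathcal A^{(\infty)}$

Apply an invariant operator $D$ to $g\mapsto E(\lambda,T,g^{-1})$, evaluate at the identity and take the trace. The result is $\operatorname{tr}(\hat D(\lambda)T)$. So by (E2), every symbol, and hence every $\varphi\in\mathcal A^{(0)}$, satisfies
$$\operatorname{tr}(\varphi(\lambda)T)=\operatorname{tr}(\varphi(-\lambda)J(\lambda)T).\tag{4}$$

Let $\varphi\in\mathcal A^{(1)}$. Let $\ell$ be a linear functional on jets of some order on a finite set $F=-F$, with $\ell(\mathcal A)=0$. We must show that $\ell(\varphi)=0$. After subtracting a symbol, we may assume that $\varphi$ and $\varphi'$ vanish on $F$. Write
$$\ell(\psi)=\sum_F\operatorname{Res}\operatorname{tr}(\psi(\lambda)r(\lambda)),$$
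where $r$ is a family of $U$-valued meromorphic germs at the points of $F$. At every other point let $r$ be the zero germ.

The function $f(g)=\sum_F\operatorname{Res}E(\lambda,r(\lambda),g^{-1})$ is a real analytic, $K$-invariant section with coefficients in $E_\tau^*$. It satisfies $\operatorname{tr}(Df)(e)=\ell(\hat D)=0$ for every invariant $D$. These functionals are all the $K$-invariant distributions supported at $o$. So $f$ vanishes to infinite order at $o$, and $f=0$.

Put $\tilde r(\lambda)=r(\lambda)-J(-\lambda)r(-\lambda)$. The substitution $\lambda\mapsto-\lambda$ changes the sign of a sum of residues over $F$. Therefore (4) and (E2) give, respectively,
$$2\ell(\varphi)=\sum_F\operatorname{Res}\operatorname{tr}(\varphi\tilde r),\qquad\sum_F\operatorname{Res}\Phi(\lambda,t)C(\lambda)\tilde r(\lambda)=0.\tag{5}$$

Put $y=C\tilde r$. At each point of $\mathbb C$ define a germ by the finite sum
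$$R(\lambda)=\sum_{k\ge0}\Gamma_k(\lambda+k)\,y(\lambda+k).$$
In the second equation of (5), the terms belonging to $e^{\xi t}\mathbb C[t]\otimes U$ add up to $\operatorname{Res}_{\lambda=\xi}e^{\lambda t}R(\lambda)$. By uniqueness of such expansions, this vanishes for all $\xi$ and $t$. Hence every germ of $R$ is holomorphic.

Lemma 6 inverts the definition of $R$:
$$y(\lambda)=\sum_{j\ge0}\Gamma_j^\dagger(\lambda)R(\lambda+j).$$
The sum is finite, because the germs of $R$ are zero far to the right. By (E3),
$$\tilde r(\lambda)=\mu(\lambda)\sum_{j\geq0}(\Gamma_jC)^\dagger(\lambda)\,R(\lambda+j).$$
By Lemma 5 and (E3), $\tilde r$ has at most double poles. So $\varphi\tilde r$ is holomorphic at the points of $F$, and (5) gives $\ell(\varphi)=0$. ∎

## 5. Proof of Theorem C

In Cases R and C, the algebra $U(\mathfrak g)^K$ is generated by the centres of $U(\mathfrak g)$ and $U(\mathfrak k)$ [Kp]. It maps onto the invariant operators from an irreducible $K$-type to itself. So every such operator comes from $Z$.

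### Step 1. First order operators

The constituents of $\mathfrak p_{\mathbb C}\otimes E_\eta$ are the $K$-types among $\eta\pm e_i$, and possibly $\eta$ itself. Each occurs once.

Let $\zeta=\eta+\varepsilon e_i$ be a $K$-type, where $\varepsilon=\pm1$, and put $b=\eta_i+\varepsilon/2$. Let $w:\mathfrak p\to\operatorname{Hom}(E_\eta,E_\zeta)$ be linear, equivariant and nonzero. Put $\nabla_w=\sum_aw(Y_a)R_{Y_a}$, where $Y_0=H,Y_1,\dots$ is an orthonormal basis of $\mathfrak p$ and $R$ denotes right differentiation. Let $w_s$ be the $s$-component of $w(H)$. We claim that
$$\hat\nabla_w(\lambda)=\sum_s(\varepsilon\beta_s(b)-\lambda)\,w_s.\tag{6}$$

This is the usual conformal weight computation. For $a\geq1$, choose $Y_a$ and $Z_a\in\mathfrak k$ so that $Y_a+Z_a$ lies in the root space of $j_a\alpha$, with $j_a\in\{1,2\}$. Then $[Z_a,H]=-j_aY_a$, and the $Z_a$ form an orthonormal basis of the complement of $\mathfrak m$ in $\mathfrak k$. View $w$ as a map $\mathfrak p_{\mathbb C}\otimes E_\eta\to E_\zeta$. The definition of the symbol gives
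$$\hat\nabla_w(\lambda)v=w\Big(\Big(\rho-\lambda-\sum_{a\geq1}j_a^{-1}Z_a\otimes Z_a\Big)(H\otimes v)\Big).$$
Since $\mathfrak m$ kills $H$, the operator $-\sum_aZ_a\otimes Z_a$ contributes the scalar $\frac12(c_\zeta-c_\eta-c_{\mathfrak p})$. Here $c$ denotes the eigenvalue of the Casimir operator of $\mathfrak k$.

In Case R, all $j_a=1$, $c_\zeta-c_\eta=2\varepsilon b$ and $c_{\mathfrak p}=n-1=2\rho$. This gives (6).

In Case C, we have $\rho=n$, $c_{\mathfrak p}=2(n+1)$ and $c_\eta=2(\sum\eta_i^2+\langle\eta\rangle^2)+\text{const}$, where $\langle\eta\rangle=\sum\eta_i$. So the scalar is $2\varepsilon b+2\varepsilon\langle\eta\rangle-n$. Exactly one index has $j_a=2$, and for it $Z_a=\pm\sqrt{-1}\,(E_{nn}-E_{n+1,n+1})$. Here we take $H=E_{n,n+1}+E_{n+1,n}$.

The matrix $E_{nn}-E_{n+1,n+1}$ acts by $2\varepsilon$ on the summand of $H$ not killed by $w$. It acts by $2\langle\eta\rangle-\langle s\rangle$ on the $M$-type $s$ in $E_\eta$. The correction $\frac12Z_a\otimes Z_a$ therefore contributes $-\varepsilon(2\langle\eta\rangle-\langle s\rangle)$. Adding the terms gives (6).

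### Step 2. The map $w_s$ is nonzero for every $M$-type $s$ common to $\eta$ and $\zeta$

We adapt an argument used in [OP1] for $SL(2,\mathbb C)$. Put $w^*(Y)=w(Y)^*$. By (6), the $s$-component of the symbol of $\nabla_{w^*}\nabla_w$ is
$$(\lambda^2-\beta_s(b)^2)\,\|w_s\|^2,$$
with the operator norm. This operator comes from $Z$, so the expression depends only on the infinitesimal character.

Let $s,s'$ be common $M$-types differing only in the $j$-th entry. In Case R, compare $(s,s_j')$ with $(s',s_j)$. This gives
$$(s_j'^2-b^2)\|w_s\|^2=(s_j^2-b^2)\|w_{s'}\|^2.$$
Both brackets are nonzero, by (1) for $\eta$ and $\zeta$.

In Case C, $\lambda^2-\beta_s(b)^2=-4(b-x_+)(b-x_-)$, where $x_\pm=(\pm\lambda-\langle s\rangle)/2$. Use the infinitesimal character with entries $s_1,\dots,s_l,s_j',y$, where $y=-\langle s\rangle-s_j'$. This gives
$$(b-y)(b-s_j')\|w_s\|^2=(b-y)(b-s_j)\|w_{s'}\|^2.$$
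Again $b\ne s_j,s_j'$ by (1). Tensoring $\eta$ and $\zeta$ with the character of $K$ of weight $(1,\dots,1)$ leaves $w$ unchanged and increases $b-y$ by $n+1$. So we may assume $b\ne y$.

In both cases, $w_s=0$ if and only if $w_{s'}=0$. The common $M$-types form a product set, so any two are connected by such changes of one entry. Finally $w(H)\ne0$, because the $K$-orbit of $H$ spans $\mathfrak p$. This proves the assertion.

### Step 3. The $Z$-module $\mathcal A$ is cyclic

Put $d(\gamma,\tau)=\sum_i|\tau_i-\gamma_i|$. The multiplicity of $\tau$ in $\operatorname{Sym}^j(\mathfrak p_{\mathbb C})\otimes E_\gamma$ is at most the multiplicity of the weight $\tau-\gamma$ in $\operatorname{Sym}^j(\mathfrak p_{\mathbb C})$. This is $0$ for $j<d(\gamma,\tau)$ and $1$ for $j=d(\gamma,\tau)$. So the invariant operators of order at most $d(\gamma,\tau)$ form a space of dimension at most one.

Take any shortest lattice path from $\gamma$ to $\tau$. All its vertices satisfy (1) for every $s\in S$, so they are $K$-types containing every $s\in S$. Compose the operators $-\nabla_w$ along the path. By Steps 1 and 2, the composite $Q_{\gamma\tau}$ has symbol
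$$\hat Q_{\gamma\tau}=\sum_{s\in S}q_s\Pi_s,\qquad\Pi_s\ne0,$$
where $\Pi$ is its principal symbol up to sign. Up to a nonzero scalar, $Q_{\gamma\tau}$ is independent of the path. This proves the assertions about $\Pi$.

We claim that $\mathcal A=Z\hat Q_{\gamma\tau}$. Every invariant operator is a sum of iterated covariant derivatives followed by $K$-maps. Decomposing the tensor products, it is a sum of composites of operators of order at most one between irreducible $K$-types. By induction on the number of factors, it suffices to show that $DQ_{\gamma\eta}\in ZQ_{\gamma\zeta}$ for each such operator $D$ from $\eta$ to $\zeta$. We may assume that $\gamma$ shares an $M$-type with each of $\eta$ and $\zeta$, since otherwise the composite is zero. There are three cases.

- If $\zeta=\eta$, then $D$ comes from $Z$.
- If $d(\gamma,\zeta)=d(\gamma,\eta)+1$, then $DQ_{\gamma\eta}$ has order at most $d(\gamma,\zeta)$. It is therefore a multiple of $Q_{\gamma\zeta}$.
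- If $d(\gamma,\zeta)=d(\gamma,\eta)-1$, a shortest path to $\eta$ passes through $\zeta$. Thus $Q_{\gamma\eta}=D'Q_{\gamma\zeta}$ for some $D'$, and $DD'$ comes from $Z$.

This proves the claim.

### Step 4. Interpolation

By Step 3 and Lemma 1, $\varphi$ is compatible exactly when $\varphi=\sum h_sq_s\Pi_s$ with entire $h_s$ having the following property. On every finite set, and to every order, the jets of $(h_s)$ agree with those of $(z(x(s,\cdot)))_s$ for some $z\in Z$.

This property implies (i). It also implies (ii), because $2\partial_{ab}$ is then the derivative of $z$ at $x$ in the direction $e_a-e_b$.

Conversely, assume (i) and (ii). By the Chinese remainder theorem in $Z$, it suffices to match the jets over a single orbit $W_{\mathbb C}x$.

*Suppose that $x$ is regular.* Then every jet at $x$ is the jet of an invariant polynomial. Use $W_{\mathbb C}$ to move the relevant germs of the lines $x(s,\cdot)$ so that they pass through $x$. By (i), the $h_s$ define a function on their union, holomorphic on each line.

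In Case R the lines are parallel to coordinate axes, so such a function extends holomorphically.

In Case C the lines are $x+t(e_a-e_b)$, where $\{a,b\}$ is an edge. A constant matches the values at $x$. By (ii), a linear function matches the first derivatives. In coordinates $y$ centred at $x$, the monomial $-y_a^{j-1}y_b$ with $j\ge2$ equals $t^j$ on the line for $\{a,b\}$ and vanishes on the other lines. So all higher derivatives can be matched as well.

*Suppose that $x$ is singular, in Case R.* The numbers $|s_j|$ are distinct, and they are nonzero if $n$ is even. So $x$ determines $\lambda^2$ and all the $|s_j|$.

If $n$ is even or $s_l=0$, only one $s$ occurs, and $h_s$ is even by (i). It is then an entire function of the invariant $\lambda^2+\sum s_j^2$.

Otherwise only $s$ and $\bar s=(s_1,\dots,s_{l-1},-s_l)$ occur, and $h_{\bar s}(\lambda)=h_s(-\lambda)$. Both are then the same entire function of the invariant $\lambda s_1\cdots s_l$.

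*Suppose that $x$ is singular, in Case C.* Then $x$ has at most $n$ distinct entries. Since the $n-1$ sets $S_j$ are disjoint, at most two $s\in S$ occur. Identify $\mathfrak h^*_{\mathbb C}/W_{\mathbb C}$ with the affine space of polynomials $\prod_a(u-x_a)$. The image of $x(s,\lambda)$ is
$$\Big(\big(u+\tfrac12\langle s\rangle\big)^2-\tfrac14\lambda^2\Big)\prod_j(u-s_j).$$
It runs over an affine line with coordinate $\lambda^2$, and different $s$ give different lines. By (i), each $h_s$ is an entire function on its line, and the values agree where the lines meet. On one line, or on two crossing lines, such data extend holomorphically. This completes the proof of Theorem C. ∎

## 6. End of the proof of Theorem B

### Reduced root systems

If $\Sigma$ is reduced, each $G_\alpha$ falls under Case R. The spaces $\mathcal A^{(m)}$ are additive in $\gamma$ and $\tau$. By (2), it suffices to prove $\mathcal A^{(0)}=\mathcal A^{(\infty)}$ in Case R for irreducible $\gamma,\tau$.

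Here $q_s=q$ is independent of $s$. For $b\in B_i$ and $s\in S$, (1) gives $s_{i-1}>|b|>|s_i|$, where undefined terms are omitted. So the zeros of $q$ are simple, and none of them equals any $\pm s_j$.

Let $\varphi\in\mathcal A^{(0)}$. It vanishes at the zeros of $q$, so $\varphi=\sum h_sq\Pi_s$ with $h_s$ entire. The relation (i) holds whenever $q(\lambda)q(\lambda')\ne0$, since it is then a relation between values of $\varphi$.

If $\lambda'\ne\pm\lambda$ in (i), then $\lambda=\pm s_j'$ and $\lambda'=\pm s_i$ for some $i,j$. So $q(\lambda)q(\lambda')\ne0$.

The only other nontrivial relations in (i) are $h_s(\lambda)=h_{\bar s}(-\lambda)$, where $\bar s=s$ for even $n$. These hold for generic $\lambda$, hence everywhere. By Theorem C, $\varphi$ is compatible.

### Non-reduced root systems

Choose a simple root $\alpha$ with $2\alpha\in\Sigma$, so that $m_{2\alpha}\in\{1,3,7\}$. Put $\rho_\alpha=\rho(H_\alpha)>0$. We construct a polynomial in $\mathcal A^{(0)}\setminus\mathcal A$. By Lemma 2, it is not compatible.

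**An obstruction in rank one.** We use Kostant's formula [H, Ch. III, §11]. Let $\eta$ be a $K_\alpha$-type in the harmonic polynomials of degree $d$ on $\mathfrak p_\alpha$. Its $(M\cap G_\alpha)$-fixed vectors form a line $\mathbb Cv_0$. The invariant operator $Q$ of order $d$ from the trivial type to $\eta$ has symbol proportional to $q(z)v_0$, where
$$q(z)=\Big(\frac{\rho_\alpha-z}2\Big)_a\Big(\frac{\rho_\alpha-z+1-m_{2\alpha}}2\Big)_b,\qquad a+b=d.$$
Here $(\cdot)_a$ is the rising factorial, and all pairs $a\ge b\ge0$ occur. Take $a=b=4$. Then $q$ has a double zero at $\rho_\alpha$.

Let $P$ be the orthogonal projection onto $\mathbb Cv_0$. We claim that, for a polynomial $f$,
$$fP\in\mathcal A_\alpha(\eta,\eta)\quad\Longrightarrow\quad q(z)q(-z)\text{ divides }f(z).\tag{7}$$
Let $v$ be the principal symbol of $Q$; it is harmonic. By (S2), an operator with symbol $fP\neq0$ has principal symbol proportional to
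$$|Y|^{\deg f-2d}\,v(Y)v(Y)^*.$$
The polynomial $|Y|^2$ is irreducible and divides no nonzero harmonic polynomial. So $\deg f-2d$ must be even and nonnegative.

The symbol of $QQ^*$ is a nonzero multiple of $q(z)q(-z)P$. We can therefore lower $\deg f$ by subtracting $QQ^*$ times a polynomial in the Casimir operator. Induction on $\deg f$ proves (7).

**A function of the infinitesimal character.** By Frobenius reciprocity, choose $\gamma=\tau$ so that $E_\tau$ contains the $MK_\alpha$-module of harmonic polynomials of degree $8$ on $\mathfrak p_\alpha$. Let $P_0$ be the orthogonal projection onto $E_\tau^{\mathfrak m}$.

The algebra $\mathfrak m$ is the sum of $\mathfrak m\cap\operatorname{Lie}G_\alpha$ and an ideal centralizing $G_\alpha$. The group $M\cap G_\alpha$ is connected, since $K_\alpha/(M\cap G_\alpha)$ is a simply connected sphere. Hence $P_0$ restricts to $P$ on $E_\eta$.

Let $\Lambda_0$ be the infinitesimal character of the trivial $M$-type, and put $\mathcal Y=\Lambda_0+\mathfrak a^*_{\mathbb C}$. Suppose that $w(\Lambda_\sigma+\mathfrak a^*_{\mathbb C})=\mathcal Y$ with $w\in W_{\mathbb C}$. Then $w$ preserves $\mathfrak a^*_{\mathbb C}$ and its orthogonal complement, so $w\Lambda_\sigma=\Lambda_0$. Thus $|\Lambda_\sigma|=|\Lambda_0|$, which forces $\sigma$ to be trivial on $\mathfrak m$.

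Let $W_0\subset GL(\mathfrak a^*_{\mathbb C})$ be the group induced by the stabilizer of $\mathcal Y$. Let $\mathcal S$ be the finite, $W_0$-stable family of proper affine subspaces consisting of:

- the sets $\{\lambda:\Lambda_0+\lambda\in w(\Lambda_\sigma+\mathfrak a^*_{\mathbb C})\}$, where $\sigma$ occurs in $\tau$ and $w(\Lambda_\sigma+\mathfrak a^*_{\mathbb C})\ne \mathcal Y$;
- the $W_0$-translates of the hyperplane $\mathcal H=\{\lambda:\lambda(H_\alpha)=\rho_\alpha\}$.

Since $\mathcal H$ spans $\mathfrak a^*_{\mathbb C}$, some point $\lambda_1=\nu+\rho_\alpha\alpha$ of $\mathcal H$ has trivial stabilizer in $W_0$ and lies on no other member of $\mathcal S$. Choose a product $p_1$ of affine functions that vanishes on every member of $\mathcal S$, has a simple zero at $\lambda_1$, and vanishes to order at least two at the other points of $W_0\lambda_1$. Put
$$p=\sum_{w\in W_0}p_1\circ w,\qquad\varphi(\lambda)=p(\lambda)P_0.$$
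Then $p$ is $W_0$-invariant, vanishes on every member of $\mathcal S$, and satisfies $dp(\lambda_1)\ne0$.

The function $\varphi$ acts on the $\sigma$-isotypic part by a scalar $h(\sigma,\lambda)$. Suppose that $h(\sigma,\lambda)\ne0$ and that $\Lambda_{\sigma'}+\lambda'$ is conjugate to $\Lambda_\sigma+\lambda$. Then $\sigma$ is trivial on $\mathfrak m$ and $\lambda$ lies on no member of $\mathcal S$. So $\sigma'$ is trivial on $\mathfrak m$ and $\lambda'\in W_0\lambda$. Hence $h$ depends only on the infinitesimal character.

On any finite set, $\varphi$ therefore agrees with the symbol of an element of $Z$. So $\varphi\in\mathcal A^{(0)}$.

On the other hand, the $(\eta,\eta)$-block of $\varphi_{\alpha,\nu}$ is $p(\nu+z\alpha)P$, which has a simple zero at $z=\rho_\alpha$. By (7) and Proposition 4, $\varphi\notin\mathcal A$. Together with §4 and Lemma 1, this proves Theorem B. ∎

## 7. The remaining rank one groups

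The following parametrization holds in every rank one case, including $\mathfrak{sp}(n,1)$ and $\mathfrak f_{4(-20)}$. It extends the free module theorem for $SL(2,\mathbb C)$ in [OP1]. Let $\omega$ be the symbol of the Casimir operator. On the $\sigma$-isotypic part it is $\lambda^2$ plus a constant depending on $\sigma$.

**Proposition 7.** Let $G$ have real rank one. Let $D_1,\dots,D_r$, with $r=\dim V^M$, be invariant operators whose principal symbols form a homogeneous basis of the harmonic equivariant maps $\mathfrak p\to V$. The compatible functions are exactly the sums $\sum_jh_j(\omega)\hat D_j$ with $h_j$ entire, and the $h_j$ are unique.

*Proof.* By [KR], (S2) and induction on the degree, the $\hat D_j$ form a $\mathbb C[\omega]$-basis of $\mathcal A$. Splitting functions into even and odd parts shows that $\mathcal B$ is free of finite rank over $\mathbb C[\omega]$. It also shows that the space of entire $V^M$-valued functions is $\operatorname{Hol}(\mathbb C)\otimes_{\mathbb C[\omega]}\mathcal B$.

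By the Smith normal form, $\mathcal B$ has a basis $(b_i)$ with $\mathcal A=\bigoplus_i d_i(\omega)\mathbb C[\omega]b_i$, where some $d_i$ may be zero. An entire function $\sum f_i(\omega)b_i$ lies in $\mathcal A^{(\infty)}$ exactly when each $f_i$ is a multiple of $d_i$ modulo every nonzero polynomial. This means that $d_i$ divides $f_i$ in $\operatorname{Hol}(\mathbb C)$. Hence $\mathcal A^{(\infty)}=\operatorname{Hol}(\mathbb C)\otimes_{\mathbb C[\omega]}\mathcal A$. ∎

## References

[A] J. Arthur, *A Paley–Wiener theorem for real reductive groups*, Acta Math. 150 (1983).

[BS] E. van den Ban, S. Souaifi, *A comparison of Paley–Wiener theorems for real reductive Lie groups*, J. reine angew. Math. 695 (2014).

[BHMM] V. Blomer, G. Harcos, P. Maga, D. Milićević, *Beyond the spherical sup-norm problem*, arXiv:2107.05973.

[C] O. Campoli, *Paley–Wiener type theorems for rank-1 semisimple Lie groups*, Rev. Un. Mat. Argentina 29 (1980).

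[D1] P. Delorme, *Théorème de type Paley–Wiener pour les groupes de Lie semi-simples réels avec une seule classe de conjugaison de sous groupes de Cartan*, J. Funct. Anal. 47 (1982).

[D2] P. Delorme, *Sur le théorème de Paley–Wiener d'Arthur*, Ann. of Math. 162 (2005).

[HC] Harish-Chandra, *Harmonic analysis on real reductive groups III*, Ann. of Math. 104 (1976).

[H] S. Helgason, *Geometric Analysis on Symmetric Spaces*, AMS, 1994.

[KNV] S. Khoroshkin, M. Nazarov, E. Vinberg, *A generalized Harish-Chandra isomorphism*, arXiv:0912.1100.

[Kn] A. Knapp, *Representation Theory of Semisimple Groups*, Princeton, 1986.

[Kp] F. Knop, *Der Zentralisator einer Liealgebra in einer einhüllenden Algebra*, J. reine angew. Math. 406 (1990).

[KR] B. Kostant, S. Rallis, *Orbits and representations associated with symmetric spaces*, Amer. J. Math. 93 (1971).

[O] H. Oda, *Generalization of Harish-Chandra's basic theorem for Riemannian symmetric spaces of non-compact type*, arXiv:math/0502230.

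[OP1] M. Olbrich, G. Palmirotta, *Delorme's intertwining conditions for sections of homogeneous vector bundles on two and three dimensional hyperbolic spaces*, arXiv:2203.02913.

[OP2] M. Olbrich, G. Palmirotta, *A topological Paley–Wiener–Schwartz theorem for sections of homogeneous vector bundles on G/K*, J. Lie Theory 34 (2024).

[W] G. Warner, *Harmonic Analysis on Semi-Simple Lie Groups II*, Springer, 1972.

[Z] D. P. Zhelobenko, *Harmonic Analysis on Complex Semisimple Lie Groups*, Nauka, 1974.
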